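\documentclass[pra,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Exact positive work statistics for arbitrary initial states from finitely many copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show how to sample the work done on a driven quantum system from a true probability distribution that has the undisturbed average for every initial state and equals the two-measurement distribution for every state without energy coherence. Our protocol measures copies of the unknown state one at a time and stops at a random time with bounded mean. It applies to every finite-dimensional process, closed or open. For almost every process a fixed number of copies is enough, and the entire final energy distribution can then be left undisturbed. When the transition energies are distinct, we determine exactly which processes admit a fixed number. For a two-level system we give the distribution in closed form and find the worst-case number of copies up to a constant factor.
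\end{abstract}

\maketitle

\section{Introduction}

A quantum measurement disturbs the system on which it is made. This matters most for quantities that compare two different times, since reading the first value alters the second. Work is such a quantity. The two-measurement protocol (TMP) defines it as the difference between two projective energy measurements and leads to the quantum fluctuation relations \cite{tmp,campisi}. If the initial state has coherence between energy levels, however, TMP does not return the energy that the drive would have supplied to the unobserved system.

Solinas and Gasparinetti \cite{sg} replaced the projections by a coupling to a quantum detector. Their distribution has the undisturbed average for every state and reduces to TMP for mixtures of energy eigenstates. Like that of Ref.~\cite{alla}, it is a quasiprobability and can be negative. Perarnau-Llobet {\it et al.} \cite{nogo} then proved that no measurement on a single copy has both properties for all processes. They also allowed joint measurements on $N$ copies and found, for each $N$, a process on which all of them fail. Two-copy measurements reduce the back-action and remove it for certain highly coherent processes \cite{nogo,wu19,wu20}, but the theorem is commonly summarized by saying that no number of copies removes it in general \cite{review,wu20}. Other positive distributions either give up agreement with TMP \cite{epm,elouard} or adapt the apparatus to the state \cite{micadei,hi}.

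In this Article we prove that positivity and both properties of Ref.~\cite{sg} can hold together, exactly, for \emph{every} finite-dimensional process and with no knowledge of the state. The counterexample of Ref.~\cite{nogo} changes with $N$, whereas in an experiment the process is given first. For a given process we construct a sequential protocol that uses only single-copy measurements, and we bound its mean number of copies. We then return to the setting of Ref.~\cite{nogo}, where the number of copies is fixed. There we show that a finite number suffices for almost every process, and that some three-level processes defeat all $N$ at once. To our knowledge, neither statement was known. Finally, we extend the protocol to open systems.

\section{General formalism}
\label{sec:formalism}

A system of finite dimension $d$ is driven from the Hamiltonian $H=\sum_i\epsilon_i\Pi_i$ to $H'=\sum_k\epsilon'_k\Pi'_k$, where the sums run over distinct eigenvalues. The evolution operator is $U$, and we call $(H,H',U)$ the process. We write
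\begin{equation}
F_k=U^\dagger\Pi'_kU,\quad B=\sum_k\epsilon'_kF_k,\quad \Omega=B-H,
\end{equation}
and denote by $\bar\rho=\sum_i\Pi_i\rho\Pi_i$ the dephased initial state. TMP returns $\epsilon'_k-\epsilon_i$ with probability $\Tr[\rho\Pi_iF_k\Pi_i]$. Its average misses the interference term
\begin{equation}
C=\Tr[(\rho-\bar\rho)B].
\end{equation}

A \emph{protocol} receives independent copies of $\rho$, measures a number $N$ of them, and returns one real number $W$. The number $N$ may be random but is finite with probability one. As in Ref.~\cite{nogo}, the measurements may depend on the process but not on $\rho$, and $W$ represents the work done on one system, the other copies being auxiliary. We call the protocol \emph{exact} if
\begin{itemize}
\item[(R1)] $\E W=\Tr[\rho\Omega]$ for every $\rho$;
\item[(R2)] $W$ has the TMP distribution whenever $\rho=\bar\rho$.
\end{itemize}
By (R2), the Jarzynski and Crooks relations hold for thermal states without corrections.

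The generating function of Ref.~\cite{sg},
\begin{equation}
G_\lambda=\Tr[\rho\,e^{-i\lambda H/2}e^{i\lambda B}e^{-i\lambda H/2}],
\end{equation}
has first two moments $\Tr[\rho\Omega]$ and $\Tr[\rho\Omega^2]$. The second cannot be added to our requirements. Indeed, the probability of stopping after $n$ copies with a value that TMP never produces is $\Tr[M\rho^{\otimes n}]$ for some $M\ge0$. By (R2) it vanishes on the maximally mixed state, so $M=0$. On an eigenstate of $\Omega$, the two moments would force $W$ to equal the eigenvalue, which in general is not a TMP value.

An exact protocol must therefore produce the shift $C$ by reweighting the TMP values. We first show that there is room to do so. Let $H$ be nondegenerate, and set $p_i=\bra i\rho\ket i$ and $T_{k|i}=\bra iF_k\ket i$. Let $b_i^+$ and $b_i^-$ be the largest and smallest $\epsilon'_k$ with $T_{k|i}>0$, and let $B^\pm=\sum_ib_i^\pm\proj i$. Then
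\begin{equation}
B^-\le B\le B^+ .
\label{eq:bracket}
\end{equation}
To see this, note that $F_{>x}=\sum_{\epsilon'_k>x}F_k$ lies between $0$ and $1$ and annihilates every $\ket i$ with $b_i^+\le x$. Hence
\begin{equation}
F_{>x}\le\sum_{i:\,b_i^+>x}\proj i .
\label{eq:cut}
\end{equation}
Integration over $x\ge\min_k\epsilon'_k$ gives the upper bound, and the lower bound follows by reversing signs. A similar cut condition appears in Aaronson's hidden-variable flows \cite{aaronson}.

Our second tool comes from the theory of Bernoulli factories, in which coins of unknown bias are used to simulate other coins exactly \cite{keane,dale}. Random walks and races between coins are standard devices there \cite{huber,dughmi}. Fix an integer $L\ge2$ and take two coins with heads probabilities $a$ and $b$, where $a+b>0$. The \emph{walk} $(a,b)$ starts at $1$. At each turn one of the two coins is chosen at random and tossed. Heads on the first moves the walker up by one, and heads on the second moves it down by one. The walk stops at $0$ or $L$, and \emph{succeeds} in the latter case. By the gambler's-ruin formula, it succeeds with probability
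\begin{equation}
h(a,b)=\frac{a^{L-1}}{\sum_{j=0}^{L-1}a^jb^{L-1-j}} .
\end{equation}
This depends only on the ratio of $a$ to $b$, and it satisfies
\begin{equation}
a\,h(a,b)-b\,h(b,a)=a-b .
\label{eq:walk}
\end{equation}

\section{Internal energy of a closed system}
\label{sec:closed}

For a closed system the work is the change of internal energy. Call the level $i$ \emph{frozen} if $b_i^+=b_i^-$, that is, if $U\ket i$ is an eigenstate of $H'$. If all levels are frozen, $B$ commutes with $H$ and TMP is exact. Otherwise, with $i$ running over the levels that are not frozen, we define four parameters. Let $D$ and $D_0$ be the largest and smallest of the ranges $b_i^+-b_i^-$. Let $\tau$ be the smallest probability $T_{k|i}$ of an extreme transition, $\epsilon'_k=b_i^\pm$. Finally, let
\begin{equation}
\kappa=\frac{\min_i\gamma_i}{4D},\qquad
\gamma_i=\sum_{k,l}T_{k|i}T_{l|i}|\epsilon'_k-\epsilon'_l| ,
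\end{equation}
which compares the width of the TMP fluctuations with their range.

\medskip\noindent{\bf Result 1.} {\it Every finite-dimensional process admits an exact protocol that measures one copy at a time and has $\sup_\rho\E N<\infty$. Its output has the TMP distribution whenever $C=0$. If $H$ is nondegenerate and not all levels are frozen, then for every $\rho$}
\begin{equation}
\E N\le\frac{14D}{D_0}\,\frac{\ln(2/\tau)}{\kappa^2} .
\label{eq:cost}
\end{equation}

Here we treat a nondegenerate $H$ without frozen levels. Appendix~\ref{app:cost} proves Eq.~\eqref{eq:cost} and includes frozen levels. Appendix~\ref{app:deg} covers degenerate $H$.

By Eq.~\eqref{eq:bracket}, the operators
\begin{equation}
E_+=\frac{B^+-B}{D},\quad E_-=\frac{B-B^-}{D},\quad 1-E_+-E_-
\label{eq:povm}
\end{equation}
form a positive operator-valued measure (POVM). On a fresh copy it provides coins with biases $u_\pm=\Tr[\rho E_\pm]$. If an energy measurement precedes it, the biases are $\bar u_\pm=\Tr[\bar\rho E_\pm]>0$. They obey
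\begin{equation}
\bar u_\pm-u_\pm=\pm C/D,\quad u_++u_-=\bar u_++\bar u_-\equiv\ell .
\label{eq:u}
\end{equation}
Discarding heads with probability $\kappa$ gives two more coins, $a_\pm=(1-\kappa)\bar u_\pm$. We choose $L=1+\lceil\kappa^{-1}\ln(2/\tau)\rceil$, so that
\begin{equation}
\eta\equiv h(1-\kappa,1)\le(1-\kappa)^{L-1}\le\tau/2 .
\end{equation}
Let $I^\pm_{k|i}$ equal $1$ if $\epsilon'_k=b_i^\pm$ and $0$ otherwise, and put
\begin{equation}
\zeta_{k|i}=\frac{2\kappa D}{\gamma_i}\,T_{k|i}\sum_lT_{l|i}\,{\rm sgn}(\epsilon'_k-\epsilon'_l).
\end{equation}
Then $\sum_k\zeta_{k|i}=0$, $\sum_k\epsilon'_k\zeta_{k|i}=\kappa D$ and $|\zeta_{k|i}|\le T_{k|i}/2$.

The protocol has four steps. Every measurement and every toss uses a new copy.
\begin{enumerate}
\item Measure $H$ and record the level $i$.
\item Measure \eqref{eq:povm}. On the outcome $\pm$, run the walk $(u_\pm,a_\pm)$, and set $s=\mp$ if it succeeds. Repeat until $s$ has been set.
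\item Run the walk $(a_s,u_s)$. If it succeeds, return $W=b_i^s-\epsilon_i$.
\item Otherwise, measure \eqref{eq:povm} on dephased copies until an outcome $\pm$ occurs, and set $r=\mp$. Toss the coin $\bar u_s$, with $c=1$ for heads and $c=0$ for tails. Draw $k$ from
\begin{equation}
\frac{T_{k|i}-\eta I^r_{k|i}}{1-\eta}+s\,c\,\zeta_{k|i}
\label{eq:draw}
\end{equation}
and return $W=\epsilon'_k-\epsilon_i$.
\end{enumerate}
Expression \eqref{eq:draw} sums to one. It is nonnegative because $\eta\le\tau/2$ makes its first term at least $T_{k|i}/2$.

Step 2 selects $s$ with probability
\begin{equation}
\pi_s=\frac{e_{-s}}{e_++e_-},\qquad e_\pm=u_\pm h(u_\pm,a_\pm).
\end{equation}
It terminates, since Eq.~\eqref{eq:walk} gives $e_\pm\ge u_\pm-a_\pm$ and hence $e_++e_-\ge\kappa\ell$. With $h_s=h(a_s,u_s)$, the distribution produced by the protocol is
\begin{align}
P_{ik}&=p_i\sum_{s=\pm}\pi_s\big[h_sI^s_{k|i}+(1-h_s)(\beta_{k|i}+s\bar u_s\zeta_{k|i})\big],
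\nonumber\\
\beta_{k|i}&=\frac{1}{1-\eta}\Big[T_{k|i}-\eta\sum_{r=\pm}\frac{\bar u_{-r}}{\ell}I^r_{k|i}\Big].
\label{eq:P}
\end{align}

Let us verify (R1). Write $m=\Tr[\bar\rho B]$, so that $\sum_ip_ib_i^\pm=m\pm D\bar u_\pm$. The two deviations from $m$ cancel in the sum over $r$, and therefore $\sum_{ik}p_i\beta_{k|i}\epsilon'_k=m$. For given $s$, the mean final energy is
\begin{align}
&m+sD\bar u_s[h_s+\kappa(1-h_s)]=m+sD[\kappa\bar u_s+a_sh_s]\nonumber\\
&\quad=m+sD[\bar u_s-u_s+e_s]=\Tr[\rho B]+sDe_s ,
\label{eq:mean}
\end{align}
where we used Eqs.~\eqref{eq:walk} and \eqref{eq:u}. The last term averages to zero because $\pi_+e_+=\pi_-e_-$. The mean initial energy is $\Tr[\rho H]$, and (R1) follows.

For (R2), suppose that $C=0$. Then $u_\pm=\bar u_\pm$, so that $h_s=\eta$ whatever the populations are. Moreover $e_\pm=\bar u_\pm h(1,1-\kappa)$, which gives $\pi_s=\bar u_{-s}/\ell$. The terms containing $I^\pm$ in Eq.~\eqref{eq:P} now cancel. The terms containing $\zeta$ cancel as well, because $\sum_ss\,\pi_s\bar u_s=0$. What remains is $P_{ik}=p_iT_{k|i}$, the TMP distribution.

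We add three remarks. (i) If every level can reach both ends of the final spectrum, $B^\pm$ are multiples of the identity. The POVM \eqref{eq:povm} then amounts to running the drive, measuring $H'$, and declaring the outcome $+$ with probability $(\epsilon'_{\max}-\epsilon'_k)/D$. Only ordinary energy measurements are needed, some runs including the initial one and some omitting it.

(ii) The dimension does not appear in Eq.~\eqref{eq:cost}, and $\tau$ enters through a logarithm. Take $n$ spins with a nondegenerate $H=\sum_j\omega_j\sigma^z_j$ and $H'=\omega\sum_j\sigma^z_j$, and rotate each spin so that it flips with a fixed probability $0<t\le1/2$. Then $D=D_0=2n\omega$ and $\tau\ge t^n$, while $\gamma_i$ is of order $\omega\sqrt n$ by the central limit theorem. Thus $\E N=O(n^2)$ for every initial state, entangled or not, although $d=2^n$.

(iii) The distribution \eqref{eq:P} is nonlinear in $\rho$, as the single-copy theorem \cite{nogo} requires. The no-go theorem of Ref.~\cite{hi} covers nonlinear schemes but assumes differentiability in $U$ at the identity. That assumption does not hold here, since $L$ diverges in this limit.

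\section{Fixed number of copies}
\label{sec:fixed}

A protocol with fixed $N$ is a POVM $\{M_w\}$ on $\rho^{\otimes N}$. In this section $H$ is nondegenerate. Let $q_k=\Tr[\rho F_k]$ be the undisturbed distribution of the final energy, and let $\bar q_k=\Tr[\bar\rho F_k]$. Generically we can preserve all of $q_k$, and not only its mean.

\medskip\noindent{\bf Result 2.} {\it If all $T_{k|i}$ are positive, there is a POVM on a finite number of copies whose outcome probabilities satisfy
\begin{equation}
\sum_kP_{ik}=p_i,\qquad\sum_iP_{ik}=q_k
\label{eq:marg}
\end{equation}
for every $\rho$, and $P_{ik}=p_iT_{k|i}$ for $\rho=\bar\rho$. With $W=\epsilon'_k-\epsilon_i$, it is an exact protocol.}\medskip

The hypothesis excludes only a set of unitaries of measure zero. The marginals \eqref{eq:marg} are those of the Kirkwood-Dirac quasiprobability, and no positive distribution linear in $\rho$ has them unless $[B,H]=0$ \cite{kd}. We use
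\begin{equation}
P_{ik}=p_i\big[q_k+\theta(\rho)(T_{k|i}-\bar q_k)\big].
\label{eq:interp}
\end{equation}
The choice $\theta=0$ is the end-point distribution of Ref.~\cite{epm}. The choice $\theta=1$ is the two-copy expression of Ref.~\cite{nogo} at full strength, which is not positive in general. Any $\theta$ that equals one on incoherent states gives the stated identities. Appendix~\ref{app:poly} constructs a polynomial $\theta$ for which \eqref{eq:interp} comes from a POVM.

If we ask only for exactness, forbidden transitions are harmless, and the obstacle lies in the frozen levels.

\medskip\noindent{\bf Result 3.} {\it If no level is frozen, or all are, there is an exact protocol with fixed $N$. If the differences $\epsilon'_k-\epsilon_i$ are all distinct, there is none in any other case.}\medskip

Existence is proved in Appendix~\ref{app:poly}. For the converse, let $l$ be a frozen level with work value $w_l$, and let $i$ be a level that is not frozen. Since $\ket l$ is an eigenvector of $B$ and $\ket i$ is not, there is a third level $j$ with $\bra jB\ket i\ne0$. Put $\ket\psi=\ket l+\ket i$ and $\ket\phi=\ket l+\ket j$.

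A value $w\ne w_l$ cannot be reached in TMP from $l$, nor from both $i$ and $j$. Applying (R2) to the equal mixtures of $l$ with $i$ and of $l$ with $j$, we find that $M_w$ annihilates $\ket\psi^{\otimes N}$ or $\ket\phi^{\otimes N}$. Since $\sum_wM_w=1$ and $\langle\phi|\psi\rangle=1$, the operator $X=\sum_wwM_w$ satisfies $\bra\phi^{\otimes N}X\ket\psi^{\otimes N}=w_l$. On the other hand, (R1) gives
\begin{equation}
\Tr[X\rho^{\otimes N}]=\Tr[\rho\Omega](\Tr\rho)^{N-1}
\end{equation}
for all positive matrices $\rho$. This is a polynomial identity, so it holds for all matrices. At $\rho=\ket\psi\bra\phi$ its right-hand side is $w_l+\bra jB\ket i$, a contradiction.

A generic driven two-level system with one spectator level is therefore beyond the reach of any bounded number of copies. The random stopping time in Result 1 cannot be avoided.

For the two-level system alone everything is explicit. Let $\ket{k'}$ be the eigenstates of a nondegenerate $H'$, and define
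\begin{equation}
P_{ik}=|\bra{k'}U\rho\ket i|^2+T_{k|i}\det\rho .
\label{eq:qubit}
\end{equation}
The identity $\rho^2+\det\rho=\rho$ gives both marginals \eqref{eq:marg}. For diagonal $\rho$ we get $T_{k|i}(p_i^2+p_1p_2)=p_iT_{k|i}$.

\medskip\noindent{\bf Result 4.} {\it Let $d=2$ and $\tau=\min T_{k|i}>0$. The distribution \eqref{eq:qubit} is produced by a POVM on any number $N\ge6/\tau-2$ of copies. If $H'=H$ and the flip probability is $\tau\le1/2$, every exact protocol with fixed $N$ has $N\ge1/(3\tau)$.}\medskip

The proof is in Appendix~\ref{app:qubit}. Weak rotations are the counterexamples of Ref.~\cite{nogo}, and Result 4 shows that each of them is resolved by a number of copies of order $1/\tau$.

As an illustration, take the cyclic process of Ref.~\cite{sg}, in which a superposition of two levels with splitting $\Delta$ returns to itself. With flip probability $t$, TMP gives the spurious average $\Delta\,t\,(p_1-p_2)$. Equation \eqref{eq:qubit} gives $P_{ik}=p_ip_k$. The values $W=\pm\Delta$ are then equally likely, and the average vanishes as it should.

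\section{Open system and heat exchange}

The proofs of Results 1 and 2 use only that the $F_k$ are positive and sum to one. They therefore cover a system that starts uncorrelated with an environment, at any coupling strength. If $\Lambda$ is the reduced dynamical map, the choice $F_k=\Lambda^\dagger(\Pi'_k)$ gives an exact protocol for the change $\Delta U$ of the internal energy.

To include the heat, let the environment be finite dimensional, with levels $\ket\mu$ of energy $\varepsilon_\mu$ and initial state $\sum_\mu r_\mu\proj\mu$. Let the coupling vanish at the two ends of the drive, and let $V$ be the joint evolution operator. For each real $y$ define the system operator
\begin{equation}
F_y=\!\!\sum_{\epsilon'_k+\varepsilon_{\mu'}-\varepsilon_\mu=y}\!\! r_\mu\bra\mu V^\dagger\big(\Pi'_k\otimes\proj{\mu'}\big)V\ket\mu .
\end{equation}
These operators form a POVM, and we apply Result 1 with the labels $y$ in place of $\epsilon'_k$. For every $\rho$ the output obeys the first law, $\E W=\av{\Delta U}-\av{Q}$, where $\av Q$ is the heat absorbed in the unobserved evolution. For incoherent $\rho$ it has the distribution obtained by applying TMP to system and environment together. All the measurements act on copies of the system alone, although the operators $F_y$ must be known in advance.

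\section{Conclusions and outlook}

The two defining properties of the work quasiprobability of Ref.~\cite{sg} can be realized by a positive distribution, sampled without knowledge of the initial state. What must be given up is linearity in the state: each work value is extracted from several copies and is not the energy exchanged by any particular one of them. A random number of copies with bounded mean is always sufficient, and a fixed number is sufficient generically.

Two quantitative questions remain. We have not shown that the bound \eqref{eq:cost} is optimal. For $d>2$, our proofs of Results 2 and 3 rely on compactness and give no useful estimate of $N$. On the experimental side, the sequential protocol generically needs only energy measurements and classical processing, so it could be tested on platforms that already implement TMP.

\appendix

\section{Mean number of copies}
\label{app:cost}

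Consider the walk $(a,b)$ with $a>0$, and put $z=b/a$ and $\Sigma=\sum_{j=0}^{L-1}z^j$. The mean displacement per move is $(1-z)/(1+z)$, and the mean final position is $L/\Sigma$. By Wald's identity, the mean number of moves is
\begin{equation}
\frac{1+z}{\Sigma}\,\frac{L-\Sigma}{1-z}
=\frac{1+z}{\Sigma}\sum_{j=0}^{L-2}(L-1-j)z^j\le2L .
\end{equation}
The case $z=1$ follows by continuity. A move takes $2/(a+b)$ tosses on average, so the walk uses at most $4L/(a+b)$ tosses on average.

Let $Y,Y'$ be independent final energies drawn from $T_{\cdot|i}$, with mean $\mu_i$ and distribution function $\Phi$. Then $\gamma_i=2\int\Phi(1-\Phi)\,dx\le D/2$, so $\kappa\le1/8$. Also $b_i^+-\mu_i\ge\E\max(Y,Y')-\mu_i=\gamma_i/2$, and likewise $\mu_i-b_i^-\ge\gamma_i/2$. Hence $\bar u_\pm\ge2\kappa$ and $a_\pm\ge7\kappa/4$. Finally, $\ell=\sum_ip_i(b_i^+-b_i^-)/D$ lies in $[D_0/D,1]$.

Step 1 uses one copy. One round of step 2 uses on average at most
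\begin{equation}
1+\sum_\pm\frac{4Lu_\pm}{u_\pm+a_\pm}\le1+8L
\end{equation}
copies, and the mean number of rounds is at most $1/(\kappa\ell)$. Step 3 uses at most $4L/a_s\le3L/\kappa$, and step 4 at most $1+1/\ell$. The total is at most $(11L+2)/(\kappa\ell)$. With $x=\kappa^{-1}\ln(2/\tau)\ge8\ln4>11$, we have $L\le x+2$ and $11L+2\le14x$. This proves Eq.~\eqref{eq:cost}.

Now allow frozen levels. Each is an eigenvector of all the $F_k$, so the projector $\Pi$ onto the remaining levels commutes with $H$ and with the $F_k$. If step 1 gives a frozen level, return its work value. Otherwise, filter every further copy by measuring $\Pi$ and discarding the failures, and continue as before on the state $\Pi\rho\Pi/p$, where $p=\Tr[\rho\Pi]$. The level found in step 1 has the correct distribution for this state. The average work and the TMP distribution are sums over the blocks, and $C$ comes entirely from the block $\Pi$, so the conclusions of Sec.~\ref{sec:closed} carry over. Filtering multiplies the cost of steps 2--4 by $1/p$, but these steps are reached with probability $p$. The bound is unchanged.

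\section{Degenerate initial Hamiltonian}
\label{app:deg}

Let $w_1<\dots<w_K$ be the possible TMP values, with effects $A_j=\sum_{\epsilon'_k-\epsilon_i=w_j}\Pi_iF_k\Pi_i$. Write $\av{O}=\Tr[\rho O]$, $\nu_j=\av{A_j}$ and $A_{\ge j}=\sum_{l\ge j}A_l$. In this appendix, ``bounded'' means bounded uniformly in $\rho$.

Let $\Omega^+=\sum_jw_jG_j$ be the observable whose spectral projector on $[w_j,\infty)$ is the support projector of $A_{\ge j}$. It commutes with $H$. The spectral projector of $\Omega^++H$ on $(x,\infty)$ is the sum over $i$ of the support projectors of $\Pi_iF_{>x}\Pi_i$, and $F_{>x}$ annihilates its complement. As in Eq.~\eqref{eq:cut}, we conclude that $\Omega\le\Omega^+$. Reversing the order of the values defines $\Omega^-\le\Omega$, as well as every object with a minus sign below. If $K=1$, then $\Omega=w_1$ and TMP is exact. Otherwise put $R=w_K-w_1$, and choose $0<c\le1$ such that $cG_j\le A_{\ge j}$ for all $j$, and similarly for the reversed order.

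{\it Upper and lower values.} Measure $\Omega^+$, with result $w_j$. Repeat TMP on new copies until a value $X\ge w_j$ appears, which takes on average at most $K/c$ copies. Take one more TMP value $Y$ and set $W^+=\max(X,Y)$. The law $P^+$ of $W^+$ depends only on $\bar\rho$. Define
\begin{equation}
u_\pm=\pm\frac{\E W^\pm-\av\Omega}{2R},
\end{equation}
and let $\bar u_\pm$ be the same quantities for $\bar\rho$. Since $u_+$ is the arithmetic mean of $\E(W^+-w_j)/R$ and $\av{\Omega^+-\Omega}/R$, both of which are biases of coins, it is itself the bias of a coin with bounded mean cost. The same holds for $u_-$ and $\bar u_\pm$. Equation \eqref{eq:u} holds with $D=2R$.

{\it Complementary values.} Run TMP, with result $w_l$, and pick $j$ uniformly from $1,\dots,K$. If $j\le l$, measure $\{cG_j,A_{\ge j}-cG_j,1-A_{\ge j}\}$ on new copies until one of the first two outcomes occurs, and mark the result if it is the first. This takes at most one further copy on average. The probability of a marked $w_l$ is
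\begin{equation}
\frac cK\,\nu_l\sum_{j\le l}\frac{\av{G_j}}{\av{A_{\ge j}}}=\frac cK\,{\rm Prob}(X=w_l).
\end{equation}
Draw a second TMP value, and keep the larger or the smaller of the two with equal probability. Transfer the mark to the kept value only in the first case. The kept value has the law $\nu$, and its marked part is $(c/2K)P^+$. Let $L=\lceil2K/c\rceil$ and $\eta=1/L$, and erase marks at random so that the marked part becomes $\eta P^+$. Repeating until the value is unmarked gives, at bounded mean cost, a variable $Z^+$ with law $(\nu-\eta P^+)/(1-\eta)$.

{\it Protocol.} Draw $W^\pm$ and $Z^\pm$. If the four values agree, return that value. Otherwise run steps 2--4 of Sec.~\ref{sec:closed} on new copies, with $\kappa=0$, returning $W^s$ in step 3 and $Z^r$ in step 4. In place of measuring \eqref{eq:povm}, toss one of the two corresponding coins chosen at random, and count heads as the outcome $\pm$. The early return does not change the law of the output, which is always one of the four values.

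Put $\chi=1-\max_j\nu_j$. If $\chi=0$, the four values agree, and their common value is $\av\Omega$ because $u_\pm\ge0$. Let now $\chi>0$. The law of $X$ is a mixture of upper tails of $\nu$, so it stochastically dominates $\nu$. For independent TMP values $Y,Y'$ this gives
\begin{equation}
\bar u_\pm\ge\frac{\E|Y-Y'|}{4R}\ge\frac{g\chi}{4R},
\end{equation}
where $g$ is the smallest gap between the $w_j$. For at least one sign $u_\pm\ge\bar u_\pm$, and therefore $e_++e_-\ge\min_\pm\bar u_\pm/L$. The estimates of Appendix~\ref{app:cost} then show that steps 2--4 have mean cost $O(1/\chi)$. All four laws are at most $L\nu$, so these steps are needed with probability at most $4L\chi$. The total mean cost is bounded.

Equation \eqref{eq:mean} applies to the mean of $W$, with $m=\Tr[\bar\rho\Omega]$, $D=2R$ and $\Omega$ in place of $B$. It gives (R1). If $C=0$, then $h_s=h(1,1)=\eta$, and $s$ and $r$ have the same law. The terms $\eta P^\pm$ cancel and the output has the law $\nu$. This completes the proof of Result 1.

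\section{Polynomials and collective measurements}
\label{app:poly}

Call a real polynomial $f(\rho)$ \emph{measurable} if $f(\rho)=\Tr[M\rho^{\otimes n}]$ on all states, for some $n$ and some $M\ge0$. Sums and products of measurable polynomials are measurable. A finite family of them that sums to one comes from a POVM. To see this, pad the operators to a common $N$ and average them over permutations. Their sum is then the identity, because the matrices $\rho^{\otimes N}$ span the permutation-invariant operators. We need two further facts.

{\it (a) A polynomial that is strictly positive on all states is measurable.} This is a form of Quillen's theorem \cite{quillen}, and we derive it from the finite de Finetti theorem \cite{ckmr}. The latter states that the $m$-copy marginal of a permutation-invariant state on $(\mathbb C^d)^{\otimes n}$ lies within $4d^2m/n$, in trace norm, of a mixture of states $\rho^{\otimes m}$. Write $f(\rho)=\Tr[M_0\rho^{\otimes m}]$ with $M_0$ Hermitian \cite{brun}, and let $M$ be the permutation average of $M_0\otimes1$ on $n$ copies. The lowest eigenvalue of $M$ is attained on an invariant state. It is therefore at least $\min f-4d^2m\|M_0\|/n$, which is positive for large $n$.

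{\it (b) Suppose that a condition on $(\rho,x)$, with $x\in\mathbb R^m$, is open, is convex in $x$, and can be met for each state $\rho$. Then it is met by a polynomial map $x(\rho)$.} Indeed, a solution at one state remains a solution nearby. A partition of unity combines these local solutions into a continuous one. By compactness, every sufficiently accurate polynomial approximation of it is again a solution.

{\it Proof of Result 2.} Let $t=\min T_{k|i}$ and $c=t^2/2$, and define
\begin{equation}
X_k=F_k\sum_i\frac{\proj i}{T_{k|i}},\qquad f_k=\Tr[\rho X_k].
\end{equation}
Then $f_k=1$ on incoherent states, and $cX_kX_k^\dagger\le F_k/2$. With $Y_\pm=X_k\otimes1\pm1\otimes X_k$, we have
\begin{align}
q_k^\pm&\equiv q_k\pm c|f_k|^2\nonumber\\
&=\Tr[\rho(F_k-cX_kX_k^\dagger)]+\frac c2\Tr[\rho^{\otimes2}Y_\pm Y_\pm^\dagger].
\end{align}
Thus $q_k^\pm$ are measurable and at least $q_k/2$. In Eq.~\eqref{eq:interp} take
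\begin{equation}
\theta=\big(1-\Tr[(\rho-\bar\rho)^2]\big)^n\prod_k|f_k|^2 ,
\end{equation}
which equals one on incoherent states. Since $p_i$ is measurable, it suffices to show that, for large $n$, so is each
\begin{equation}
g_{ik}=q_k+\theta(T_{k|i}-\bar q_k)\equiv q_k+c|f_k|^2\varphi_{ik}.
\end{equation}
Here $\varphi_{ik}$ is a polynomial, because $\theta$ contains the factor $|f_k|^2$. For every real $x$,
\begin{equation}
g_{ik}=\alpha_+q_k^++\alpha_-q_k^-,\quad
\alpha_\pm=\frac{1\pm\varphi_{ik}}2\pm xq_k^\mp .
\end{equation}
By (a) and (b), we only need, for each state, an $x$ with $\alpha_\pm>0$.

Let $\mathcal V$ be the open set of states on which $\prod_k|f_k|^2<1+t/4$ and all $|q_k-\bar q_k|<t/4$. It contains the incoherent states and does not depend on $n$. On $\mathcal V$ we have $0\le\theta<1+t/4$ and $q_k>0$, since $\bar q_k\ge t$. Moreover,
\begin{equation}
g_{ik}=(q_k-\bar q_k)+(1-\theta)\bar q_k+\theta T_{k|i}\ge t/2 .
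\end{equation}
The choice $x=-\varphi_{ik}/(2q_k)$ then gives $\alpha_\pm=g_{ik}/(2q_k)>0$. On the compact complement of $\mathcal V$, $\varphi_{ik}$ tends to zero uniformly as $n\to\infty$, so $x=0$ works for large $n$. This proves Result 2.

{\it Existence in Result 3.} Suppose that no level is frozen. Put $w_{ik}=\epsilon'_k-\epsilon_i$, and write $[x]=\sum_{ik}p_iT_{k|i}x_{ik}$ for the TMP average of an array $x$.

We first show that $\Tr[\rho\Omega]$ lies strictly between the extreme values that TMP produces on $\rho$. The largest of them is $w^*=\max_{p_i>0}(b_i^+-\epsilon_i)$, and Eq.~\eqref{eq:bracket} gives
\begin{equation}
\Tr[\rho\Omega]\le\Tr[\rho(B^+-H)]\le w^* .
\end{equation}
Suppose that both are equalities. By the second, $b_i^+=\epsilon_i+w^*$ for all occupied levels, so these $b_i^+$ are distinct. By the first, the two sides of Eq.~\eqref{eq:cut} act identically on the support of $\rho$ for every $x$. Take an occupied level $i$ and compare the jumps at $x=b_i^+=\epsilon'_k$. We obtain $F_k\rho=\proj i\rho\ne0$. Hence $\ket i$ lies in the range of the projector $F_k$ and is frozen, contrary to assumption. The lower extreme is treated in the same way.

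Let $\mu_i$ and $\sigma_i^2>0$ be the mean and variance of the final energy under $T_{\cdot|i}$. The constant array $z_{ik}=(\epsilon'_k-\mu_i)/\sigma_i^2$ has $[z]=0$ and $[wz]=1$ for every $\rho$. For any array $x$ define
\begin{equation}
y=x-[x]+\big(1-[wx]+[w][x]\big)z .
\end{equation}
This is affine in $x$ and polynomial in $\rho$, and it satisfies $[y]=0$ and $[wy]=1$. Therefore
\begin{equation}
P_{ik}=p_iT_{k|i}(1+Cy_{ik})
\end{equation}
is normalized and satisfies (R1) and (R2). By (a) and (b), it remains to find for each $\rho$ an $x$ with all $1+Cy_{ik}>0$. If $C=0$, any $x$ will do. Otherwise, the previous paragraph provides a real $\lambda$ for which $v=e^{\lambda w}/[e^{\lambda w}]$ has $[wv]=\Tr[\rho\Omega]$. The choice $x=(v-1)/C$ gives $y=x$ and $1+Cy=v>0$.

\section{Two-level system}
\label{app:qubit}

Fix $i$ and $k$, and let $T=T_{k|i}$, $\ket a=\ket i$ and $\ket b=U^\dagger\ket{k'}$, with phases such that $\langle a|b\rangle=\sqrt T$. Put $X=\ket b\bra a$, and let $S_{mn}$ exchange the copies $m$ and $n$. Equation \eqref{eq:qubit} equals $\Tr[M\rho^{\otimes N}]$ with
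\begin{equation}
N(N-1)M=\sum_{m\ne n}\Big[X_m^\dagger X_n+\frac T2(1-S_{mn})\Big].
\label{eq:M}
\end{equation}
The four operators $M$ are permutation invariant and their expectations sum to one, so they sum to the identity. We must show that $M\ge0$.

Decompose the space by total spin $N/2-r$, with $0\le r\le N/2$. Each irreducible block is equivalent to $r$ singlets times the symmetric subspace of $N-2r$ qubits. On it, $\sum_mX_m$ acts as $X_s+r\sqrt T$ and $\sum_m\proj a_m$ as $n_s+r$, where $X_s$ and $n_s$ are the same sums on the symmetric factor. Moreover,
\begin{equation}
\frac12\sum_{m\ne n}(1-S_{mn})=\frac N2\Big(\frac N2+1\Big)-{\bf J}^2=r(N-r+1),
\end{equation}
where ${\bf J}$ is the total spin. Since $X^\dagger X=\proj a$, Eq.~\eqref{eq:M} becomes $O(r)$ on this block, with
\begin{align}
O(x)={}&(X_s+x\sqrt T)^\dagger(X_s+x\sqrt T)\nonumber\\
&-n_s-x+Tx(N-x+1).
\end{align}
Keep $X_s$ and $n_s$ fixed and let $x$ be real. The terms in $x^2$ cancel, so $O(r)$ is a convex combination of $O(0)$ and $O(N/2)$. On the symmetric factor $S_{mn}=1$, and hence
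\begin{equation}
O(0)=\sum_{m\ne n}X_m^\dagger X_nS_{mn}=\sum_{m\ne n}\proj a_m\proj b_n\ge0 .
\end{equation}
Dropping the first term of $O(N/2)$ and using $n_s\le N$, we find
\begin{equation}
O(N/2)\ge\frac N4\,[T(N+2)-6].
\end{equation}
Thus all four operators are positive when $N\ge6/\tau-2$.

For the lower bound, let $H'=H$ have splitting $\Delta$ and let the flip probability be $\tau$. The eigenvalues of $\Omega$ are $\pm\Delta\sqrt\tau$. We may average an exact POVM over permutations, after which (R1) reads $\sum_wwM_w=N^{-1}\sum_m\Omega_m$. Take trace norms and apply (R2) to the maximally mixed state. If $Z$ is a sum of $N$ independent fair signs, we obtain
\begin{equation}
\frac{\Delta\sqrt\tau}{N}\,\E|Z|\le\sum_w|w|\frac{\Tr M_w}{2^N}=\Delta\tau .
\end{equation}
H\"older's inequality gives $\E|Z|\ge(\E Z^2)^{3/2}/(\E Z^4)^{1/2}\ge\sqrt{N/3}$. Hence $N\ge1/(3\tau)$, which completes the proof of Result 4.

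\begin{thebibliography}{99}
\bibitem{tmp} J. Kurchan, arXiv:cond-mat/0007360; H. Tasaki, arXiv:cond-mat/0009244.
\bibitem{campisi} M. Campisi, P. H\"anggi, and P. Talkner, Rev. Mod. Phys. {\bf 83}, 771 (2011).
\bibitem{sg} P. Solinas and S. Gasparinetti, Phys. Rev. E {\bf 92}, 042150 (2015), arXiv:1504.01574.
\bibitem{alla} A. E. Allahverdyan, Phys. Rev. E {\bf 90}, 032137 (2014).
\bibitem{nogo} M. Perarnau-Llobet, E. B\"aumer, K. V. Hovhannisyan, M. Huber, and A. Ac\'in, Phys. Rev. Lett. {\bf 118}, 070601 (2017).
\bibitem{wu19} K.-D. Wu {\it et al.}, Sci. Adv. {\bf 5}, eaav4944 (2019).
\bibitem{wu20} K.-D. Wu {\it et al.}, Phys. Rev. Lett. {\bf 125}, 210401 (2020), arXiv:2011.09100.
\bibitem{review} E. B\"aumer, M. Lostaglio, M. Perarnau-Llobet, and R. Sampaio, arXiv:1805.10096.
\bibitem{epm} S. Gherardini, A. Belenchia, M. Paternostro, and A. Trombettoni, Phys. Rev. A {\bf 104}, L050203 (2021).
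\bibitem{elouard} C. Elouard, K. Hovhannisyan, and G. Rubino, arXiv:2607.02652.
\bibitem{micadei} K. Micadei, G. T. Landi, and E. Lutz, Phys. Rev. Lett. {\bf 124}, 090602 (2020); arXiv:2103.14570.
\bibitem{hi} K. V. Hovhannisyan and A. Imparato, Quantum {\bf 8}, 1336 (2024).
\bibitem{aaronson} S. Aaronson, Phys. Rev. A {\bf 71}, 032325 (2005).
\bibitem{keane} M. S. Keane and G. L. O'Brien, ACM Trans. Model. Comput. Simul. {\bf 4}, 213 (1994).
\bibitem{dale} H. Dale, D. Jennings, and T. Rudolph, Nat. Commun. {\bf 6}, 8203 (2015).
\bibitem{huber} M. Huber, Combin. Probab. Comput. {\bf 25}, 577 (2016).
\bibitem{dughmi} S. Dughmi, J. D. Hartline, R. Kleinberg, and R. Niazadeh, in {\it Proceedings of the 49th ACM Symposium on Theory of Computing} (2017).
\bibitem{kd} M. Lostaglio {\it et al.}, Quantum {\bf 7}, 1128 (2023).
\bibitem{quillen} D. G. Quillen, Invent. Math. {\bf 5}, 237 (1968).
\bibitem{ckmr} M. Christandl, R. K\"onig, G. Mitchison, and R. Renner, Commun. Math. Phys. {\bf 273}, 473 (2007).
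\bibitem{brun} T. A. Brun, arXiv:quant-ph/0401067.
\end{thebibliography}

\end{document}
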